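\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\mathrm{lk}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\title{Polyhedral CAT(0) manifolds, one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adiprasito and Funar that an open manifold of dimension at least $5$ with a complete polyhedral CAT(0) metric is pseudo-collarable and collapsible, with strongly perfectly semistable fundamental group at infinity and vanishing Chapman--Siebenmann obstruction. All four properties come from listing the cells by their distance from a point. We also give a short proof of their converse, that a finite dimensional collapsible complex is PL homeomorphic to a CAT(0) cube complex.
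\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
A complete simply connected Riemannian manifold of nonpositive curvature is diffeomorphic to $\R^n$. Gromov asked which other open manifolds carry complete CAT(0) metrics. Davis and Januszkiewicz \cite{DJ} found the first examples, in every dimension $n\geq5$. Ancel and Guilbault \cite{AG2} added the interiors of all compact contractible manifolds of these dimensions. In the other direction, Adiprasito and Funar \cite{AF1} showed that a polyhedral CAT(0) metric strongly restricts the topology at infinity. This note simplifies the proofs of their two main theorems.

\subsection{Polyhedral metrics}
A \emph{metric complex} consists of convex polytopes of a fixed constant curvature, glued isometrically along faces so that two cells are disjoint or meet in a common face. It carries the length metric \cite[I.7]{BH}. A metric on a manifold is \emph{polyhedral} if it comes from a locally finite Euclidean or hyperbolic complex. The complex need not be a PL manifold, and its cells may have infinitely many shapes.

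\subsection{Pseudo-collarability and the obstruction $\tau_\infty$}

\begin{df}[\cite{Gu,CS}]
An open manifold $M$ is \emph{pseudo-collarable} if it is exhausted by compact manifolds $M_i\subset\Int M_{i+1}$ such that each inclusion $\partial M_i\hookrightarrow M-\Int M_i$ is a homotopy equivalence. Its \emph{Chapman--Siebenmann obstruction}
\[\tau_\infty(M)\in{\varprojlim}^1\,\mathrm{Wh}\big(\pi_1(M-\Int M_i)\big)\]
is the class of the sequence of images of the Whitehead torsions $\tau(M_{i+1}-\Int M_i,\partial M_i)$.
\end{df}

\subsection{Semistability}
Call a homomorphism \emph{strongly perfect} if it is onto and its kernel is the normal closure of a finitely generated perfect subgroup. Such a kernel is itself perfect.

\begin{df}[\cite{AF1}]
The fundamental group at infinity of a one-ended manifold is \emph{strongly perfectly semistable} if it is pro-isomorphic to an inverse sequence of finitely presented groups in which the bonding maps and all their compositions are strongly perfect.
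\end{df}

\subsection{Collapsibility}
An \emph{elementary expansion} attaches a cell along the complement of an open facet in its boundary; the inverse operation is an \emph{elementary collapse}. A complex is \emph{collapsible} if it is obtained from a point by a finite or infinite sequence of elementary expansions. A space is \emph{PL collapsible} if it has a collapsible triangulation, which need not be a PL manifold. Allowing arbitrary continuous attaching maps gives the weaker notion of \emph{topological collapsibility}.

\subsection{The main results}

\begin{thm}\label{main}
Let $M$ be an open $n$-manifold, $n\geq5$, with a complete polyhedral CAT(0) metric. Then:
\begin{enumerate}
\item $M$ is pseudo-collarable;
\item $\tau_\infty(M)=0$;
\item the fundamental group at infinity of $M$ is strongly perfectly semistable;
\item $M$ is PL collapsible, and in particular topologically collapsible.
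\end{enumerate}
\end{thm}

\begin{thm}\label{converse}
Every finite dimensional collapsible polyhedral complex is PL homeomorphic to a cube complex whose standard piecewise flat metric is CAT(0).
\end{thm}

These are Theorems 1 and 2 of \cite{AF1}, where (4) is stated for $n\geq6$ and in the topological sense.

\subsection{Comments}
The proof of Theorem \ref{main} in \cite{AF1} treats the four assertions by different methods. It uses Quinn's resolution theorem for (1), the $\mathcal Z$-compactification theorem of \cite{CS} for (2), and a study of the fibres of geodesic contraction for (3). It then derives (4) from (1)--(3), through the $s$-cobordism theorem and the Daverman--Tinsley theory of mapping cylinders. For $n\geq6$, (1) also follows from the Guilbault--Tinsley characterization of pseudo-collars \cite{GT}.

We use none of these results. We prove (4) first, in the form of a height function whose descending links are collapsible. Each slab of this function collapses to its bottom, which gives (1) and (2). By duality the ascending links are acyclic, which gives (3). The only deep input is the list of four classical theorems in Section \ref{cell-like}, needed to replace the level sets by manifolds. The implication from (1)--(3) to (4) for manifolds without a metric is bypassed, and we do not reprove it.

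Several ingredients are borrowed. Adiprasito and Funar \cite{AF2} already proved that CAT(0) complexes with finitely many shapes become collapsible after barycentric subdivision, using discrete Morse theory and the work of Adiprasito and Benedetti \cite{AB1,AB2}. Our Proposition \ref{order} is a direct version of that result. The induction over hemispheres in links, and the use of vertex orders in which many links are cones, come from \cite{AB2}. Lemma \ref{slab} is the Morse lemma of Bestvina and Brady \cite{BB}. Replacing cones by contractible manifolds is a classical way to resolve singularities, cf.\ \cite{Co}. Combining a resolution with Siebenmann's theorem to obtain a hypersurface is the method of \cite{AF1}, where it is credited to Ferry.

For finite complexes, Theorem \ref{converse} goes back to Mai--Tang \cite{MT} and van de Vel \cite{Ve}, via \cite{Che}. From \cite{MT} we take the idea of attaching products along convex subcomplexes. We apply it face by face, which avoids the link modifications and flag conditions of \cite{AF1}.

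\section{Preliminaries}

\subsection{Links and nearest points}\label{links}
Here and in Section \ref{collapses}, $X$ is a metric complex of one of two kinds:
\begin{itemize}
\item complete, locally finite, Euclidean or hyperbolic, and CAT(0), in which case we put $R=\infty$;
\item finite, spherical and CAT(1), in which case we put $R=\pi/2$.
\end{itemize}
Spherical cells lie in open hemispheres. Spherical complexes may be disconnected, and their distances are truncated at $\pi$. In both cases closed balls are compact, so they meet finitely many cells.

We recall the local structure of $X$ from \cite[I.7, II.3, II.5]{BH}. Near an interior point $x$ of a $k$-cell $\sigma$, the space $X$ is a metric cone over the space of directions at $x$, which is the spherical join $S^{k-1}*\Lk\,\sigma$. The link $\Lk\,\sigma$ is a finite spherical CAT(1) complex. It has one cell $\rho/\sigma$ for each cell $\rho\supsetneq\sigma$, and the directions into $\rho$ form $S^{k-1}*(\rho/\sigma)$. In particular a straight segment in a cell is a local geodesic of $X$, hence a geodesic \cite[II.1.4]{BH}. So cells are convex.

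\begin{lem}\label{nearest}
Let $x$ be a point of a cell $\rho$, let $0<d(p,x)<R$, and let $u$ be the direction of $[x,p]$ at $x$. If some direction into $\rho$ makes an acute angle with $u$, then $d(p,\rho)<d(p,x)$. Otherwise $d(p,y)>d(p,x)$ for all $y\in\rho-\{x\}$.
\end{lem}

\begin{proof}
The first claim is the first variation formula \cite[II.3.6]{BH}. For the second, suppose $d(p,y)\leq d(p,x)$. The triangle $pxy$ has perimeter less than $4R$, and its comparison angle at $x$ is at least $\pi/2$. The law of cosines gives $d(p,y)^2\geq d(p,x)^2+d(x,y)^2$ in the first case, and $\cos d(p,y)\leq\cos d(p,x)\cos d(x,y)$ in the second. Either inequality contradicts $d(p,y)\leq d(p,x)$.
\end{proof}

Consequently, a cell at distance less than $R$ from $p$ has a unique point nearest to $p$.

\subsection{Strongly perfect homomorphisms}

\begin{lem}\label{groups}
A composition of strongly perfect homomorphisms is strongly perfect.
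\end{lem}

\begin{proof}
Let $a\colon G\to G'$ and $b\colon G'\to G''$ be onto, with kernels the normal closures of finitely generated perfect subgroups $P$ and $Q$. Lift generators of $Q$ to $g_1,\dots,g_k\in G$, and let $F=\langle g_1,\dots,g_k\rangle$. Since $Q$ is perfect, $g_j=c_jn_j$ with $c_j\in[F,F]$ and $n_j\in\ker a$. Choose finitely many conjugates of $P$, including $P$, which generate a subgroup $P'$ containing every $n_j$.

The group $H=\langle F,P'\rangle$ is finitely generated. It is perfect, because $[H,H]$ contains $P'$ and the $c_j$, hence the $g_j$. Its normal closure contains $\ker a$ and has image $\ker b$ under $a$, so it equals $\ker(ba)$.
\end{proof}

\subsection{Homology manifolds and cell-like maps}\label{cell-like}
Manifolds are topological. A \emph{homology $m$-manifold} is a polyhedron with the local homology groups of $\R^m$ at every point. A \emph{homology sphere} is a closed manifold with the integral homology of the sphere of its dimension. A proper surjection with contractible fibres is \emph{cell-like}, and we need no other cell-like maps. A map $f\colon Y\to Z$ is a \emph{near-homeomorphism} if, for every compatible metric on $Z$ and every continuous $\varepsilon\colon Y\to(0,\infty)$, some homeomorphism $g\colon Y\to Z$ satisfies $d(f(y),g(y))<\varepsilon(y)$ for all $y$.

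We use the following theorems.
\begin{enumerate}
\item[(A)] Every homology sphere bounds a compact contractible manifold (Kervaire \cite{Ke}, Freedman--Quinn \cite{FQ}; see also \cite{AG1} and \cite[\S10.3]{Da}).
\item[(B)] The double suspension of a homology sphere is a sphere (Cannon and Edwards, \cite{Ca}).
\item[(C)] A cell-like map between $n$-manifolds without boundary, $n\geq5$, is a near-homeomorphism (Siebenmann \cite{Si}).
\item[(D)] A cell-like map between compact ANRs is a simple homotopy equivalence (Chapman and West; see \cite[Thm.~4.3]{La}).
\end{enumerate}

\begin{lem}\label{resolve}
For every compact homology $m$-manifold $\Sigma$ there are a closed $m$-manifold $N$ and a surjection $r\colon N\to\Sigma$ with contractible fibres such that $r\times\id\colon N\times\R\to\Sigma\times\R$ is a near-homeomorphism.
\end{lem}

\begin{proof}
We use induction on $m$. Triangulate $\Sigma$, and let $L$ be the link of a vertex $v$. The open star of $v$, with $v$ removed, is $L\times\R$. So $L$ is a homology $(m-1)$-manifold, and it has the homology of $S^{m-1}$. For $m\leq3$ it follows inductively that $L$ is a sphere and $\Sigma$ is a manifold, and we take $r=\id$.

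Let $m\geq4$. By induction there are a closed manifold $H$ and a homeomorphism $H\times\R\to L\times\R$ that changes the real coordinate by less than $1$. Then $H$ is a homology sphere. Adding a point at one end identifies the open star of $v$ with the open cone $cH$. The open stars cover $\Sigma$, so $\Sigma$ is a manifold away from its vertices. Moreover $\Sigma\times\R$ is a manifold by (B), since $cH\times\R$ is an open subset of the double suspension of $H$.

Choose disjoint small subcones $H\times[0,1)/H\times0$ about the vertices. In each, replace the apex by a compact contractible manifold given by (A), glued along $H\times0$. The result is a closed manifold $N$. Let $r$ crush the inserted manifolds back to the vertices. Then (C) applies to $r\times\id$.
\end{proof}

\section{Collapses from CAT(0) metrics}\label{collapses}

Suppose the vertices of a simplicial complex are enumerated as $v_0,v_1,\dots$. The \emph{descending link} $L_i$ and the \emph{ascending link} $U_i$ are the subcomplexes of the link of $v_i$ spanned by the earlier and the later vertices, respectively. Call the enumeration \emph{collapsing} if $L_i$ is collapsible for all $i\geq1$.

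\begin{lem}\label{cone}
If $L$ is a finite collapsible simplicial complex, then the cone $v*L$ collapses onto $L$. Hence a complex with a collapsing enumeration is collapsible.
\end{lem}

\begin{proof}
If removing pairs $(\alpha,\beta)$ collapses $L$ to a vertex $w$, remove the pairs $(v*\alpha,v*\beta)$ in the same order, and then $(v,v*w)$. For the second claim, the subcomplex spanned by $v_0,\dots,v_i$ is obtained from the preceding one by attaching $v_i*L_i$ along $L_i$.
\end{proof}

Let $X$ and $R$ be as in Section \ref{links}, and let $p\in X$. Denote by $T(X,p)$ the simplicial complex whose vertices are the cells of $X$ at distance less than $R$ from $p$, and whose simplices are the chains of such cells under inclusion. In the CAT(0) case this is the whole barycentric subdivision of $X$.

\begin{prop}\label{order}
List the cells $\sigma$ with $d(p,\sigma)<R$ in the lexicographic order of $(d(p,\sigma),\dim\sigma)$, breaking the remaining ties arbitrarily. This is a collapsing enumeration of $T(X,p)$.
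\end{prop}

\begin{proof}
Every cell has finitely many predecessors, and the first cell is the one with $p$ in its interior. Let $\sigma$ be any other cell in the list, $x$ its point nearest to $p$, and $L$ its descending link. The vertices of $L$ are the earlier cells comparable with $\sigma$. Distance from $p$ does not increase when a cell is enlarged, and $x$ is unique. So these vertices are
\[\text{the cells }\rho\subsetneq\sigma\text{ with }x\in\rho,\qquad\text{and}\qquad\text{the cells }\rho\supsetneq\sigma\text{ with }d(p,\rho)<d(p,x).\]

Suppose $x\in\partial\sigma$. The face of $\sigma$ with $x$ in its interior is a vertex of $L$, and is contained in all the other vertices of $L$. Thus $L$ is a finite cone, and is collapsible.

Suppose instead that $x$ is interior to $\sigma$, and let $k=\dim\sigma$. Then $x\neq p$, and only cells $\rho\supsetneq\sigma$ occur. Let $u\in S^{k-1}*\Lk\,\sigma$ be the direction of $[x,p]$. By Lemma \ref{nearest}, $u$ makes no acute angle with a direction in $S^{k-1}$, so $u\in\Lk\,\sigma$. A direction $w$ into $\rho$ lies on a quarter circle from a point $b\in\rho/\sigma$ to $S^{k-1}$ (with $w=b$ if $k=0$), and
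\[\cos\angle(u,w)=\cos\angle(u,b)\,\cos\angle(b,w).\]
So Lemma \ref{nearest} shows that $d(p,\rho)<d(p,x)$ if and only if $d(u,\rho/\sigma)<\pi/2$. In other words,
\[L\cong T(\Lk\,\sigma,u).\]
By Lemma \ref{cone}, $L$ is collapsible as soon as the proposition holds for $\Lk\,\sigma$. This proves the spherical case by induction on the dimension, and then the CAT(0) case.
\end{proof}

Proposition \ref{order} and Lemma \ref{cone} prove Theorem \ref{main}(4), in every dimension.

\section{Necessary conditions for CAT(0) metrics}

We now prove assertions (1)--(3) of Theorem \ref{main}. By Proposition \ref{order}, $M$ has a locally finite triangulation with a collapsing enumeration $v_0,v_1,\dots$. Define $h\colon M\to[0,\infty)$ by $h(v_i)=i$, extended affinely over the simplices. This function is proper. Put
\[\Sigma_i=h^{-1}\big(i+\tfrac12\big),\qquad B_i=h^{-1}(i,i+1)\quad(i\geq0),\qquad A_i=h^{-1}\big[i-\tfrac12,i+\tfrac12\big]\quad(i\geq1).\]
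The \emph{slab} $A_i$ has bottom $\Sigma_{i-1}$ and top $\Sigma_i$.

\subsection{The slabs}

\begin{lem}\label{slab}
\leavevmode
\begin{enumerate}
\item There is a homeomorphism $B_i\cong\Sigma_i\times(i,i+1)$ which is the identity on $\Sigma_i$ and turns $h$ into the second coordinate.
\item $A_i$ collapses onto $\Sigma_{i-1}$.
\item $A_i$ collapses onto the union of $\Sigma_i$ and a cone over a copy of $U_i$ in $\Sigma_i$.
\end{enumerate}
\end{lem}

\begin{proof}
A simplex meeting $B_i$ is the join of a face on which $h\leq i$ and a face on which $h\geq i+1$. Each segment of this join crosses each level in $(i,i+1)$ exactly once. Sliding along these segments gives (1).

The slab $A_i$ is a finite complex of convex cells, namely the nonempty intersections of the simplices $\sigma$ with $A_i$, $\Sigma_{i-1}$ and $\Sigma_i$. For the simplices meeting $\Sigma_i$, remove the pairs $(\sigma\cap\Sigma_i,\sigma\cap A_i)$ in order of decreasing dimension. Each removal is an elementary collapse. What remains is $\Sigma_{i-1}$, together with the cells $\sigma\cap A_i$ for which $v_i$ is the highest vertex of $\sigma$. These cells form a cone with apex $v_i$ over the subcomplex $(v_i*L_i)\cap\Sigma_{i-1}$, which is isomorphic to $L_i$. Lemma \ref{cone} now gives (2). Exchanging top and bottom in the first series of collapses gives (3).
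\end{proof}

\subsection{An exhaustion by plus cobordisms}

\begin{prop}\label{plus}
There is an exhaustion of $M$ by compact manifolds $M_i\subset\Int M_{i+1}$ with bicollared boundaries such that, for $W_i=M_i-\Int M_{i-1}$:
\begin{enumerate}
\item $\partial M_{i-1}\hookrightarrow W_i$ is a simple homotopy equivalence;
\item $H_*(W_i,\partial M_i)\cong H_*(A_i,\Sigma_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{slab}(1), $\Sigma_i\times\R$ is an $n$-manifold, so $\Sigma_i$ is a compact homology $(n-1)$-manifold. Lemma \ref{resolve} gives a closed manifold $N_i$ and a near-homeomorphism
\[f_i=r_i\times\id\colon N_i\times(i,i+1)\to B_i\]
which is onto and has contractible fibres. Let $Z=h^{-1}(\Z)$, the complement of the union of the $B_i$. Choose homeomorphisms $g_i\colon N_i\times(i,i+1)\to B_i$ with
\[d(g_i(z),f_i(z))<\tfrac12\,d(f_i(z),Z)\quad\text{for all }z.\]
Define $\varphi\colon M\to M$ to be the identity on $Z$ and $f_i\circ g_i^{-1}$ on $B_i$. The triangle inequality gives $d(y,\varphi(y))\leq d(y,Z)$, so $\varphi$ is continuous. It maps each $B_i$ onto itself, and its fibres are contractible.

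Let $M_i=(h\circ\varphi)^{-1}[0,i+\frac12]$. This is a closed set between $h^{-1}[0,i]$ and $h^{-1}[0,i+1)$. It meets $B_i$ in $g_i(N_i\times(i,i+\frac12])$. So the $M_i$ are compact manifolds with bicollared boundaries, and they exhaust $M$. Moreover
\[\partial M_i=\varphi^{-1}(\Sigma_i),\qquad W_i=\varphi^{-1}(A_i).\]
By (D), the restrictions $\partial M_i\to\Sigma_i$ and $W_i\to A_i$ of $\varphi$ are simple homotopy equivalences. They commute with the inclusions. This proves (2), and (1) follows from Lemma \ref{slab}(2).
\end{proof}

\subsection{Pseudo-collarability and the vanishing of $\tau_\infty$}
By Proposition \ref{plus}(1), each $W_j$ deformation retracts onto $\partial M_{j-1}$. Hence $M_j-\Int M_i$ deformation retracts onto $\partial M_i$ for all $j>i$. Every compact subset of $M-\Int M_i$ lies in one of these sets. So $\partial M_i\hookrightarrow M-\Int M_i$ is a weak homotopy equivalence, and therefore a homotopy equivalence, both spaces being ANRs. Thus $M$ is pseudo-collarable.

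Every torsion $\tau(W_{i+1},\partial M_i)$ is zero, so $\tau_\infty(M)=0$. This proves Theorem \ref{main}(1) and (2).

\subsection{Strong perfect semistability}
Being contractible, $M$ is orientable. Lemma \ref{slab}(3), Proposition \ref{plus} and Poincar\'e--Lefschetz duality give, for $i\geq1$ and all $k$,
\[\widetilde H_{k-1}(U_i)\cong H_k(A_i,\Sigma_i)\cong H_k(W_i,\partial M_i)\cong H^{n-k}(W_i,\partial M_{i-1})=0.\]
So the finite complex $U_i$ is acyclic, and $\pi_1(U_i)$ is finitely generated and perfect. Also, both inclusions $\Sigma_{i-1}\subset A_i\supset\Sigma_i$ are homology isomorphisms. Since $\Sigma_0$ is a copy of the link of $v_0$, which has the homology of $S^{n-1}$, every $\Sigma_i$ is connected.

The sets $E_i=h^{-1}[i+\frac12,\infty)$ are cofinal neighbourhoods of infinity. By Lemma \ref{slab}(2) and the argument of the previous subsection, $E_i$ is homotopy equivalent to $\Sigma_i$. So $M$ has one end, and the groups $\pi_1(E_i)$ are finitely presented.

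By Lemma \ref{slab}(3), $E_{i-1}=A_i\cup E_i$ deformation retracts onto $E_i$ with a cone attached along a copy of $U_i$. By van Kampen's theorem, $\pi_1(E_i)\to\pi_1(E_{i-1})$ is onto, and its kernel is the normal closure of the image of $\pi_1(U_i)$. This homomorphism is therefore strongly perfect, and it remains so when the base points are moved to a proper ray. By Lemma \ref{groups}, all compositions of these homomorphisms are strongly perfect. This proves (3) and completes the proof of Theorem \ref{main}. \qed

\section{CAT(0) metrics from collapses}

Write $I=[0,1]$. We use a standard fact about PL balls \cite[Ch.~3]{RS}.
\begin{enumerate}
\item[$(*)$] If $D\subset\partial B$ and $D'\subset\partial B'$ are $k$-balls in the boundaries of $(k+1)$-balls, then every PL homeomorphism $D\to D'$ extends to a PL homeomorphism $B\to B'$.
\end{enumerate}

\subsection{Attaching products}

\begin{lem}\label{glue}
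Let $A$ be a finite convex subcomplex of a CAT(0) cube complex $Y$, and let $Y'=Y\cup(A\times I)$, where $A$ is identified with $A\times0$. Then $Y'$ is a CAT(0) cube complex in which $Y$ is convex. If $B\supset A$ is convex in $Y$, then $B\cup(A\times I)$ is convex in $Y'$.
\end{lem}

\begin{proof}
By Reshetnyak's theorem \cite[II.11.1]{BH}, gluing two CAT(0) spaces along a common complete convex subspace gives a CAT(0) space in which both are convex. This applies to $Y$ and $A\times I$. A geodesic from a point of $A\times I$ to a point of $B$ passes through a point of $A$. That point divides it into a geodesic in $A\times I$ and a geodesic in $B$.
\end{proof}

The next statement removes the convexity assumption without subdividing the given complex.

\begin{prop}\label{extend}
Let $\Gamma$ be any finite subcomplex of a CAT(0) cube complex $X$. There are a CAT(0) cube complex $X'$, containing $X$ as a convex subcomplex, and a PL homeomorphism $X\cup(\Gamma\times I)\to X'$ which is the identity on $X$ and maps $\Gamma\times I$ onto a finite subcomplex.
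\end{prop}

\begin{proof}
List the cubes $F_1,\dots,F_s$ of $\Gamma$ by increasing dimension, and let $\Gamma_j=F_1\cup\dots\cup F_j$. We construct CAT(0) cube complexes $X=X_0\subset\dots\subset X_s$, each convex in the next, and PL homeomorphisms $\psi_j\colon X\cup(\Gamma_j\times I)\to X_j$, each extending the previous one. We require that for every cube $G$ of $\Gamma$ the set
\[G^{j}=\psi_j\big(G\cup((G\cap\Gamma_j)\times I)\big)\]
be a finite convex subcomplex of $X_j$. For $j=0$ take $\psi_0=\id$; the requirement holds because cubes are convex.

Let $F=F_{j+1}$, so that $F\cap\Gamma_j=\partial F$. The ball $F\times I$ meets the domain of $\psi_j$ in the ball $F\cup(\partial F\times I)$, whose image is the convex subcomplex $A=F^{j}$. Put $X_{j+1}=X_j\cup(A\times I)$. By $(*)$, $\psi_j$ extends by a PL homeomorphism $F\times I\to A\times I$.

If $G\supset F$, then $A\subset G^j$ and $G^{j+1}=G^j\cup(A\times I)$. Otherwise $G^{j+1}=G^j$. By Lemma \ref{glue}, $X_{j+1}$ is CAT(0), and both $X_j$ and $G^{j+1}$ are convex in it. Finally take $X'=X_s$. The image of $\Gamma\times I$ is the union of the $G^s$.
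\end{proof}

\subsection{Proof of Theorem \ref{converse}}
Let $C$ be the union of a sequence of elementary expansions $C_0\subset C_1\subset\cdots$, where $C_0$ is a point. Suppose we have a PL homeomorphism $\theta$ from $C_i$ to a CAT(0) cube complex $X$ which maps every cell onto a finite subcomplex.

Let $C_{i+1}=C_i\cup e$, where $e$ has free facet $f$ and is attached along the ball $\gamma=\partial e-\Int f$. Then $\Gamma=\theta(\gamma)$ is a PL ball and a finite subcomplex of $X$. By $(*)$, $\theta|_\gamma$ extends to a PL homeomorphism $e\to\Gamma\times I$. So Proposition \ref{extend} extends $\theta$ to a PL homeomorphism from $C_{i+1}$ to a CAT(0) cube complex $X'$ in which $X$ is convex. The image of $e$ is a finite subcomplex. So is the image of $f$, which is the closure of the complement of $\Gamma$ in the boundary of that cubulated ball. This completes the inductive step.

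An increasing union of CAT(0) cube complexes, each convex in the later ones, is CAT(0), since every triangle lies in one of them. The union of our complexes is therefore the required cube complex. It is complete because it is finite dimensional \cite[I.7.19]{BH}, and it is locally finite if $C$ is.

If infinitely many disjoint expansions are allowed at each step, as in \cite{AF1}, well-order them and take unions at the limit stages. Complexes that are not locally finite are given the weak topology. \qed

\begin{thebibliography}{99}

\bibitem{AB1} K. Adiprasito and B. Benedetti, \emph{Collapsibility of CAT(0) spaces}, Geom. Dedicata 206 (2020), 181--199.

\bibitem{AB2} K. Adiprasito and B. Benedetti, \emph{Barycentric subdivisions of convex complexes are collapsible}, Discrete Comput. Geom. 64 (2020), 608--626.

\bibitem{AF1} K. Adiprasito and L. Funar, \emph{CAT(0) metrics on contractible manifolds}, arXiv:1512.06403.

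\bibitem{AF2} K. Adiprasito and L. Funar, \emph{Polyhedral CAT(0) metrics on locally finite complexes}, arXiv:2404.14878.

\bibitem{AG1} F. Ancel and C. Guilbault, \emph{Compact contractible $n$-manifolds have arc spines $(n\geq5)$}, Pacific J. Math. 168 (1995), 1--10.

\bibitem{AG2} F. Ancel and C. Guilbault, \emph{Interiors of compact contractible $n$-manifolds are hyperbolic $(n\geq5)$}, J. Differential Geom. 45 (1997), 1--32.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Ca} J. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. 110 (1979), 83--112.

\bibitem{CS} T. Chapman and L. Siebenmann, \emph{Finding a boundary for a Hilbert cube manifold}, Acta Math. 137 (1976), 171--208.

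\bibitem{Che} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. Appl. Math. 24 (2000), 125--179.

\bibitem{Co} M. Cohen, \emph{Homeomorphisms between homotopy manifolds and their resolutions}, Invent. Math. 10 (1970), 239--250.

\bibitem{Da} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.

\bibitem{DJ} M. Davis and T. Januszkiewicz, \emph{Hyperbolization of polyhedra}, J. Differential Geom. 34 (1991), 347--388.

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem{Gu} C. Guilbault, \emph{Manifolds with non-stable fundamental groups at infinity}, Geom. Topol. 4 (2000), 537--579.

\bibitem{GT} C. Guilbault and F. Tinsley, \emph{Manifolds with non-stable fundamental groups at infinity, III}, Geom. Topol. 10 (2006), 541--556.

\bibitem{Ke} M. Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. 144 (1969), 67--72.

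\bibitem{La} R. Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977), 495--552.

\bibitem{MT} J.-H. Mai and Y. Tang, \emph{An injective metrization for collapsible polyhedra}, Proc. Amer. Math. Soc. 88 (1983), 333--337.

\bibitem{RS} C. Rourke and B. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Si} L. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972), 271--294.

\bibitem{Ve} M. van de Vel, \emph{Collapsible polyhedra and median spaces}, Proc. Amer. Math. Soc. 126 (1998), 2811--2818.

\end{thebibliography}

\end{document}
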